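\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\USdim}{\overline{\mathrm{Sdim}}\,}
\newcommand{\LSdim}{\underline{\mathrm{Sdim}}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{\MakeUppercase{Serre dimensions of finite dimensional algebras and computable real numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a real number $\alpha\geq 2$ which can be computed to $n$ binary places in time $O(2^{cn})$, for some $c<1$, is the upper Serre dimension of a finite dimensional algebra of global dimension $\lceil\alpha\rceil$, over any field. This applies to $e$, to $\pi$ and to all real algebraic numbers in this range. In particular the rationality conjecture of Elagin and Lunts is false, and we show that no algorithm decides whether it holds for a given algebra. The proof arranges for the powers of the Serre functor to carry out a real-time computation.
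\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The dimension of a smooth projective variety can be read off from its derived category, as the rate at which powers of the Serre functor shift cohomological degree. For a general smooth and proper dg category there is a fastest and a slowest such rate. These are the upper and lower Serre dimensions of Elagin and Lunts \cite{EL}, which go back to the categorical entropy of \cite{DHKK}. They need not be integers, and it is a basic problem to find out which real numbers they can be. Elagin and Lunts conjectured that both are always rational \cite[\S 1]{EL}. We shall see that, on the contrary, any number which is not too hard to compute can be prescribed.

Serre dimensions have been calculated for path algebras and orbifold projective lines \cite{El}, for higher hereditary algebras \cite{Han}, for partially wrapped Fukaya categories of surfaces \cite{CES}, and for residual categories of Fano complete intersections \cite{KP}. In these cases the values are rational. The analogous rates for other functors are the shifting numbers of \cite{FF}. For autoequivalences of abelian varieties they are symplectic translation numbers, and may be irrational \cite{FF,Fan}. Such numbers have the special form $\arg(z)/\pi$ with $z$ algebraic, so by the Gelfond--Schneider theorem they never include a number such as $\sqrt5$. Our construction is of a different kind, and uses only linear algebra and automata.

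In \S\ref{sec:serre} we describe the powers of the inverse Serre functor of a square-zero extension. In \S\ref{sec:trees} we introduce tree machines and represent their rules by bimodules over a Kronecker algebra, and in \S\ref{sec:machine} we build a tree machine with prescribed mean output. These ingredients are combined in \S\ref{sec:computation}, where we define the algebras and calculate their Serre dimensions.

\subsection{Statement of results}

Let $A$ be a smooth and proper dg algebra over a field $k$. The Serre functor of $\mathrm{Perf}(A)$ is the derived tensor product with the linear dual $A^*$. Write $(A^*)^m$ for the $m$-th derived tensor power of this bimodule, and $\inf X$, $\sup X$ for the lowest and highest degrees in which a complex $X$ has cohomology.

\begin{definition}[{\cite[\S 5]{EL}}]
The \textbf{upper} and \textbf{lower Serre dimensions} of $A$ are
\[
\USdim A=\lim_{m\to\infty}\frac{-\inf\,(A^*)^m}{m},\qquad
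\LSdim A=\lim_{m\to\infty}\frac{-\sup\,(A^*)^m}{m}.
\]
\end{definition}

The numbers we shall realize are the following.

\begin{definition}
Let $0<c<1$. A real number $\gamma$ is \textbf{$c$-feasible} if some multitape Turing machine, given $n$, produces in $O(2^{cn})$ steps an integer $a$, written in binary, with $|a-2^n\gamma|\leq1$. It is \textbf{feasible} if it is $c$-feasible for some $c<1$.
\end{definition}

Every number computable in polynomial time is feasible. This covers the real algebraic numbers, $\pi$, $e$, and the real values of the elementary functions at algebraic points (see for instance \cite{Brent}). If $\gamma$ is $c$-feasible then so is $p\gamma+p'$ for all $p,p'\in\ZZ$.

By a \textbf{directed algebra} we mean the path algebra of a finite acyclic quiver modulo admissible relations. Such an algebra is finite dimensional and smooth. Our main result is:

\begin{theorem}[\textbf{Realization of upper Serre dimensions}]\label{thm:main}
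Let $k$ be any field and let $\alpha\geq2$ be a feasible real number. There is a directed $k$-algebra $\Lambda$ of global dimension $\lceil\alpha\rceil$ such that
\[
\USdim\Lambda=\alpha .
\]
More precisely, $-\inf\,(\Lambda^*)^m=\alpha m+O(1)$.
\end{theorem}

Thus $\sqrt5$ and $e$ occur in global dimension $3$, and $\pi$ occurs in global dimension $4$. The global dimension cannot be lowered, since it is an upper bound for $\USdim$. For dg algebras there is a companion statement with no restriction on the size of the number.

\begin{theorem}[\textbf{Realization of lower Serre dimensions}]\label{thm:lower}
Over any field, every feasible real number is the lower Serre dimension of a smooth and proper dg algebra whose perfect derived category has a full exceptional collection.
\end{theorem}

By a theorem of Orlov \cite{Or}, all of these categories are admissible subcategories of derived categories of smooth projective varieties. The construction is effective, and this has the following consequence.

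\begin{theorem}[\textbf{Undecidability}]\label{thm:undecidable}
Let $k$ be a prime field. No algorithm decides, given a directed $k$-algebra of global dimension $3$, whether its upper Serre dimension is rational. Nor does any algorithm decide whether it equals $5/2$.
\end{theorem}

\begin{remark}
Some hypothesis of computability is necessary in Theorem \ref{thm:main}. For a directed algebra, the sequence of suprema in \eqref{eq:sdim} below is subadditive, and it can be calculated by linear algebra over a finitely generated field. Hence $\USdim$ is the infimum of a computable sequence of rational numbers. We do not know whether every such infimum $\alpha\geq2$ occurs, and our method says nothing about upper Serre dimensions below $2$.
\end{remark}

\subsection{Outline of the construction}

The algebra $\Lambda$ is a square-zero extension of a tensor product of three algebras, whose roles are as follows.
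\begin{center}
\begin{tabular}{l|l}
\toprule
\textbf{algebra} & \textbf{role}\\
\midrule
$K$, the Kronecker algebra with four arrows & its modules store the memory of a machine\\
$k^q$ & adds up the outputs of the machine modulo $q$\\
$\Gamma$, a path algebra with three vertices & turns each overflow into a shift of degree\\
\bottomrule
\end{tabular}
\end{center}
One direct summand of the $m$-th inverse Serre power records all the runs of the machine of length $m$. There are two difficulties. The first is that we cannot choose the initial contents of the memory. The total output must be correct up to a bounded error from \emph{every} initial configuration, and this is what \S\ref{sec:machine} achieves. The second is that the remaining terms of the Serre power interrupt the computation and corrupt the memory. Division by $q$ makes the possible gain from an interruption smaller than its cost.

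\subsection*{Notation and Conventions}

Modules are right modules, paths are composed from left to right, and gradings are cohomological, with $\sup 0=-\infty$. The symbol $\otimes_A$ is the ordinary tensor product. Juxtaposition $XY$ is the derived tensor product over the relevant algebra, and $X^m$ is a derived tensor power. We write $\boxtimes$ for the external product over $k$, under which $\sup$ and $\inf$ are additive. Over an ordinary algebra $A$, if $\sup X\leq a$ and $\sup Y\leq b$, then
\begin{equation}\label{eq:top}
\sup XY\leq a+b,\qquad H^{a+b}(XY)=H^a(X)\otimes_AH^b(Y).
\end{equation}
For a perfect $A$-bimodule $X$ put $X^!=\RHom_{A^e}(X,A^e)$. This operation commutes with $\boxtimes$. If $A$ is smooth and proper then $A^!$ is inverse to $A^*$, and by Serre duality the linear dual of $(A^*)^m$ is $(A^!)^{m-1}$. Therefore
\begin{equation}\label{eq:sdim}
\USdim A=\lim_{m\to\infty}\frac{\sup\,(A^!)^m}{m},\qquad
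\LSdim A=\lim_{m\to\infty}\frac{\inf\,(A^!)^m}{m}.
\end{equation}
Throughout, $K$ is the path algebra of the quiver with two vertices and four parallel arrows. It is hereditary of infinite representation type, so $(K^!)^m$ is concentrated in degree $m$. Tensoring an algebra with $K$ therefore adds $1$ to both Serre dimensions.

\section{Serre functors of square-zero extensions}\label{sec:serre}

Let $B$ be a directed algebra, and let $N$ be a bounded complex of finite dimensional $B$-bimodules such that
\begin{equation}\label{eq:nil}
N\otimes_BN=0\qquad\text{and}\qquad NN\simeq0 .
\end{equation}
Let $\Lambda=B\oplus N$ be the square-zero extension. A \textbf{word of duration $m$} is a derived tensor product over $B$ of the form
\[
Y_0X_1Y_1X_2\cdots X_mY_m,\qquad X_i\in\{N^![-1],\,B^!\},\quad Y_i\in\{B,\,N\}.
\]
We delete the factors $B$, and call the remaining factors $N^![-1]$, $B^!$ and $N$ the \textbf{forward}, \textbf{neutral} and \textbf{backward} letters respectively. So the duration is the number of letters which are forward or neutral.

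\begin{proposition}\label{prop:words}
The dg algebra $\Lambda$ is smooth and proper. For $m\geq1$:
\begin{enumerate}
\item as a complex of vector spaces, $(\Lambda^!)^m$ is a finite iterated extension of words of duration $m$;
\item the cohomology of $(N^![-1])^m$ is a direct summand of the cohomology of $(\Lambda^!)^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the usual resolution of a tensor algebra (compare \cite{Ke}). By \eqref{eq:nil} there is an exact sequence of dg $\Lambda$-bimodules
\[
0\to\Lambda\otimes_BN\otimes_B\Lambda\to\Lambda\otimes_B\Lambda\to\Lambda\to0,
\]
in which the first term is $N$, the second is $B\oplus N\oplus N$, and the first map is $n\mapsto n\otimes1-1\otimes n$. Again by \eqref{eq:nil}, both tensor products agree with the derived ones. Since $B$ is smooth, $N$ and $B$ are perfect $B$-bimodules, and so $\Lambda$ is smooth.

Duality commutes with induction: $(\Lambda X\Lambda)^!\simeq\Lambda X^!\Lambda$ for a perfect $B$-bimodule $X$, the products being taken over $B$. Dualizing the sequence thus gives an exact triangle
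\[
\Lambda\,N^![-1]\,\Lambda\to\Lambda^!\to\Lambda\,B^!\,\Lambda .
\]
Taking the $m$-th power over $\Lambda$ exhibits $(\Lambda^!)^m$ as an iterated extension of the $2^m$ products $\Lambda X_1\Lambda\cdots X_m\Lambda$. Expanding each $\Lambda$ as $B\oplus N$ proves (1).

Give $B$ weight $0$ and $N$ weight $1$. All of the above respects this additional grading, and $N^!$ has weight $-1$. The only word of duration $m$ and weight $-m$ is $(N^![-1])^m$. It is therefore the weight $-m$ summand of $(\Lambda^!)^m$, which proves (2).
\end{proof}

\section{Tree machines and bimodules}\label{sec:trees}

In this section we show that the vanishing of tensor products of $K$-bimodules can imitate any machine which rewrites a tree near its root.

\subsection{Tree machines}

Fix a finite set of \emph{sorts} and a finite set $\Sigma$ of function symbols. Each $a\in\Sigma$ has an arity $|a|\geq0$, a sort for each argument, and a sort for its value. \emph{Terms} are built from symbols and variables in the usual way, respecting sorts. A term is \emph{closed} if it has no variables, and \emph{linear} if no variable occurs in it twice. We assume that every sort contains a closed term. One sort is distinguished, and its closed terms are called \emph{configurations}.

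\begin{definition}
A \textbf{rule} $\rho=(\ell\to r)$ is a pair of linear terms of the distinguished sort which have the same set of variables, and neither of which is itself a variable. It takes the configuration $\ell\sigma$ to $r\sigma$, for every substitution $\sigma$ of closed terms for the variables. A \textbf{tree machine} is a finite set of rules, each with an \textbf{output} $o(\rho)\in\ZZ$. A sequence of rules $\rho_1,\dots,\rho_m$ is a \textbf{run} if there are configurations $t_0,\dots,t_m$ such that $\rho_i$ takes $t_{i-1}$ to $t_i$ for all $i$.
\end{definition}

Rules apply only at the root, and nothing is assumed about $t_0$. In particular any single rule is a run. The goal of this section is:

\begin{proposition}\label{prop:linearize}
Given a tree machine, there is a finite dimensional $K$-bimodule $N_\rho$ for each rule $\rho$, such that for all rules $\rho_1,\dots,\rho_m$
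\[
\sup\,(N_{\rho_1}^!\cdots N_{\rho_m}^!)\leq m,
\]
with equality if and only if $\rho_1,\dots,\rho_m$ is a run.
\end{proposition}

\subsection{Encoding and decoding}

We begin with a form of the classical fact that $K$ is strictly wild \cite{Br}.

\begin{lemma}\label{lem:wild}
For every finite dimensional algebra $R$ there are finite dimensional bimodules ${}_RE_K$ and ${}_KD_R$ with $E\otimes_KD\cong R$ as $R$-bimodules, such that the first arrow of $K$ acts as an isomorphism between the two vertex spaces of $E$.
\end{lemma}

\begin{proof}
Choose generators $z_1,\dots,z_n$ of $R$ with $n\geq2$. To an $R$-module $M$ assign the $K$-module with $M^{\oplus n}$ at both vertices and with arrows $1,x,y,z$. Here $x$ and $y$ are the upper and lower shift matrices, and $z=\mathrm{diag}(z_1,\dots,z_n)$. This functor is $-\otimes_RE$ for a bimodule $E$ which is free of rank $2n$ over $R$.

The functor is fully faithful. Indeed, the first arrow identifies the two components of a morphism. Since $x$ and $y$ generate $M_n(k)$, this component is $f^{\oplus n}$ for a $k$-linear map $f$, and commuting with $z$ says that $f$ is $R$-linear. The left adjoint is $-\otimes_KD$ with $D=\Hom_R(E,R)$, so its counit is invertible. Evaluating the counit at $R$ gives $E\otimes_KD\cong R$.
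\end{proof}

Apply the lemma to $R=\prod_{a\in\Sigma}K^{\otimes|a|}$, and decompose $E$ and $D$ according to the factors. We get a $(K^{\otimes|a|},K)$-bimodule $E_a$ and a $(K,K^{\otimes|a|})$-bimodule $D_a$ for each symbol $a$, with
\begin{equation}\label{eq:cancel}
E_a\otimes_KD_a\cong K^{\otimes|a|},\qquad E_a\otimes_KD_{a'}=0\quad(a\neq a').
\end{equation}
For a linear term $t$ with set of variables $V$, define a $(K^{\otimes V},K)$-bimodule $E_t$ and a $(K,K^{\otimes V})$-bimodule $D_t$ recursively. If $t$ is a variable, both are $K$. If $t=a(t_1,\dots,t_p)$, put
\[
E_t=(E_{t_1}\boxtimes\cdots\boxtimes E_{t_p})\otimes_{K^{\otimes p}}E_a,\qquad
D_t=D_a\otimes_{K^{\otimes p}}(D_{t_1}\boxtimes\cdots\boxtimes D_{t_p}).
\]
Then $E_t\otimes_KD_t\cong K^{\otimes V}$ by \eqref{eq:cancel}. If $\sigma$ is a substitution for which $t\sigma$ is linear, put $E_\sigma=\boxtimes_{v\in V}E_{\sigma(v)}$ and $D_\sigma=\boxtimes_{v\in V}D_{\sigma(v)}$. The definitions give
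\begin{equation}\label{eq:subst}
E_{t\sigma}\cong E_\sigma\otimes_{K^{\otimes V}}E_t,\qquad D_{t\sigma}\cong D_t\otimes_{K^{\otimes V}}D_\sigma .
\end{equation}

Let $t,t'$ be linear terms of the same sort with disjoint variables. We say that they \emph{clash} if, viewed as rooted trees, they carry different function symbols at some common position. They then have no common instance. Otherwise, laying one tree over the other gives a linear term $u=t\sigma=t'\tau$, whose instances are exactly the common instances of $t$ and $t'$.

\begin{lemma}\label{lem:unify}
If $t$ and $t'$ clash then $E_t\otimes_KD_{t'}=0$. Otherwise $E_t\otimes_KD_{t'}\cong D_\sigma\otimes_{K^{\otimes U}}E_\tau$, where $U$ is the set of variables of $u$.
\end{lemma}

\begin{proof}
If $t$ is a variable then $u=t'$ and both sides are $D_{t'}$. If $t'$ is a variable then $u=t$ and both sides are $E_t$. If the symbols at the two roots differ, the product vanishes by \eqref{eq:cancel}. Finally, if $t=a(t_1,\dots,t_p)$ and $t'=a(t_1',\dots,t_p')$, then \eqref{eq:cancel} identifies $E_t\otimes_KD_{t'}$ with $\boxtimes_i(E_{t_i}\otimes_KD_{t_i'})$, and we conclude by induction.
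\end{proof}

\subsection{The bimodule of a rule}

\begin{proof}[Proof of Proposition \ref{prop:linearize}]
For any rule $\rho=(\ell\to r)$ with variables $V$, whether or not it belongs to the machine, put
\[
P_\rho=D_\ell\otimes_{K^{\otimes V}}E_r .
\]
This $K$-bimodule is nonzero, because $E_\ell\otimes_KP_\rho\otimes_KD_r\cong K^{\otimes V}$.

Let $\rho'=(\ell'\to r')$ be another rule, with its variables renamed to be disjoint from $V$. If $r$ and $\ell'$ clash, then $\rho'$ can never be applied after $\rho$, and $P_\rho\otimes_KP_{\rho'}=0$ by Lemma \ref{lem:unify}. Otherwise write $r\sigma=\ell'\tau$ as above. Applying $\rho$ and then $\rho'$ is the same as applying the single rule $\rho''=(\ell\sigma\to r'\tau)$, and Lemma \ref{lem:unify} together with \eqref{eq:subst} gives $P_\rho\otimes_KP_{\rho'}\cong P_{\rho''}$. By induction on $m$,
\begin{equation}\label{eq:run}
P_{\rho_1}\otimes_K\cdots\otimes_KP_{\rho_m}\neq0\quad\Longleftrightarrow\quad\rho_1,\dots,\rho_m\text{ is a run.}
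\end{equation}

Next we claim that every map of right modules $P_\rho\to K$ is zero. As $K$ is hereditary, the image is projective, and so is isomorphic to a direct summand of $P_\rho$. Since $r$ is not a variable, the first arrow acts invertibly on $P_\rho$, and hence on this summand. But the two vertex spaces of a nonzero finite dimensional projective $K$-module have different dimensions. This proves the claim, and it follows that $\Hom_{K^e}(P_\rho,K^e)=0$.

Choose a presentation $Q_1\to Q_0\to P_\rho\to0$ by finitely generated projective bimodules. The dual map $Q_0^!\to Q_1^!$ is then injective; let $N_\rho$ be its cokernel. Thus $N_\rho^!$ is the complex $Q_1\to Q_0$ in degrees $0$ and $1$, and $H^1(N_\rho^!)=P_\rho$. The proposition now follows from \eqref{eq:top} and \eqref{eq:run}.
\end{proof}

\section{Machines with prescribed mean output}\label{sec:machine}

This section is independent of the algebra above. We prove:

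\begin{theorem}\label{thm:machine}
For each $0<c<1$ there is a constant $C\geq1$ with the following property. For every $c$-feasible real number $\gamma$ there is a tree machine which has runs of every length, and all of whose runs satisfy
\begin{equation}\label{eq:discrepancy}
|o(\rho_1)+\dots+o(\rho_m)-\gamma m|\leq C.
\end{equation}
\end{theorem}

It will matter that $C$ does not depend on $\gamma$. The machine is a row of cells, in which cell $j$ is active once in every $2^{j+1}$ steps and is responsible for one digit of $\gamma$. Its memory may initially be wrong, but it is restarted periodically by the cell below it. The errors it makes in the meantime have a total weight which is summable over $j$.

\begin{remark}
The ingredients have a long history. Machines which must behave well from every configuration appear in Hooper's work on the immortality problem \cite{Ho}, and recovery from an arbitrary state is Dijkstra's self-stabilization \cite{Dij}. Real-time counting by means of redundant digits, with each position visited at a geometrically decreasing rate, is used in \cite{SV}. Our way of incrementing a binary numeral in constant time is the segmented representation described in \cite[Chapter 9]{Ok}.
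\end{remark}

\subsection{The digits}

Adding a fixed integer to all outputs adds it to $\gamma$, so we may assume that $|\gamma|\leq1$. Choose an integer $h\geq2$ with $c(h+1)\leq h-1$, and put
\[
b=2^h,\qquad\mu=b/2 .
\]
These depend only on $c$. Since $\gamma$ is $c$-feasible, we can compute in $O(\mu^j)$ steps an integer $a_j$ with $|a_j-2\gamma(2b)^j|\leq1$. Put $d_0=a_0$ and $d_j=a_j-2b\,a_{j-1}$ for $j\geq1$. Then
\begin{equation}\label{eq:digits}
|d_j|\leq2b+1,\qquad\gamma=\sum_{j\geq0}2^{-j-1}b^{-j}d_j .
\end{equation}

By a \emph{stack program} we mean a deterministic automaton with a finite control and finitely many stacks, each move of which reads and changes a bounded number of symbols at the tops of the stacks. Part of the control is a \emph{display}, holding an integer of absolute value at most $2b+1$.

\begin{lemma}\label{lem:program}
There is a stack program which, started with empty stacks, runs forever and displays $d_j$ after exactly $\mu^j$ moves, for every $j\geq0$.
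\end{lemma}

\begin{proof}
Two stacks serve as a clock. The first move displays $d_0$ and puts $\mu-1$ tokens on one of them. Each later move takes one token from that stack and puts $\mu$ tokens on the other. When the former is exhausted, a phase ends and the two stacks exchange roles. So phase $j\geq1$ has $(\mu-1)\mu^{j-1}$ moves, and ends with move $\mu^j$.

The other stacks simulate a Turing machine, with two stacks for each tape. During phase $j$ it updates a record of $j$, computes $d_j$ and erases its work. This takes $O(\mu^j)$ steps, so it fits within the phase if each move simulates a sufficiently large fixed number of steps. At the end of the phase the result is copied to the display.
\end{proof}

The program can be \emph{restarted} from any state by a bounded modification: we reset the control and push a marker onto each stack. The program treats a marker as the bottom of the stack and never removes it.

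\subsection{The row of cells}

A \textbf{cell} consists of a control state and stacks for the program of Lemma \ref{lem:program}, together with the following finite data:
\begin{itemize}
\item a \emph{stored digit}, an integer of absolute value at most $2b+1$;
\item an \emph{accumulator}, an integer of absolute value at most $4b$;
\item a \emph{counter} in $\ZZ/b$, and a \emph{flag} which is either up or down.
\end{itemize}
A configuration is a finite row of cells, numbered $0,1,2,\dots$, each carrying in addition one bit. No consistency among these data is assumed. Write $x_j$ for the accumulator of cell $j$.

We read the bits as an integer in binary, with cell $0$ least significant. One step of the machine adds $1$ to this integer. The \textbf{level} of the step is the index $j$ of the bit which changes from $0$ to $1$. A step of level $j$ also does the following, in this order.
\begin{enumerate}
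\item The program in cell $j$ makes one move.
\item If $j=0$, or if the flag of cell $j$ is up, then cell $j$ is \emph{reset}. This means that its display is copied to its stored digit, its program is restarted, its flag is lowered, and its counter is increased by $1$. If the counter thereby becomes $0$, the flag of cell $j+1$ is raised.
\item The stored digit of cell $j$ and the carry $\lfloor x_{j+1}/b\rfloor$ are added to $x_j$. Then $x_{j+1}$ is replaced by its remainder in $\{0,\dots,b-1\}$.
\item If $j=0$, the output is $x_0$, and $x_0$ is then set to $0$. If $j>0$, the output is $0$.
\end{enumerate}
No step is possible if cell $j$ or cell $j+1$ is missing, if the program has no move, or if $x_j$ would leave its permitted range.

\begin{lemma}
This procedure is a tree machine.
\end{lemma}

\begin{proof}
A stack is a term made of unary symbols and a constant. A cell is a symbol recording all of its finite data, applied to its stacks. A list is built from a binary symbol and a constant. We do not store the bits in the cells. Instead we cut the row into maximal blocks of cells with equal bits. A block is a pair consisting of its first cell and the list of its other cells, and we write it as $\langle u\,L\rangle$. A configuration is the list of blocks, under a root symbol $\mathsf 0$ or $\mathsf 1$ which gives the bit of the first block. The bits of successive blocks alternate. With separate sorts for stacks, cells, lists of cells, blocks, lists of blocks and configurations, every closed term of the last sort represents a row.

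A step now takes one of the four forms
\begin{align*}
\mathsf 0\big(\langle u\,v\,L\rangle\,R\big)&\to\mathsf 1\big(\langle u'\rangle\langle v'L\rangle\,R\big),&
\mathsf 1\big(Z\,\langle u\,v\,L\rangle\,R\big)&\to\mathsf 0\big(Z\,\langle u'\rangle\langle v'L\rangle\,R\big),\\
\mathsf 0\big(\langle u\rangle\langle v\,L\rangle\,R\big)&\to\mathsf 1\big(\langle u'v'L\rangle\,R\big),&
\mathsf 1\big(Z\,\langle u\rangle\langle v\,L\rangle\,R\big)&\to\mathsf 0\big(Z\,\langle u'v'L\rangle\,R\big).
\end{align*}
Here $L$, $Z$ and $R$ are variables for a list of cells, a block and a list of blocks. The cells $u,v$ are those numbered $j,j+1$, and $u',v'$ are their new values. We have $j=0$ exactly when the root symbol on the left is $\mathsf 0$. Operations (1)--(4) involve only the finite data of $u$ and $v$ and boundedly many top symbols of the stacks of $u$. Listing all possibilities for these, with variables for the rest of the stacks, gives finitely many rules, each with a definite output. No variable is copied or discarded.
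\end{proof}

\subsection{The output of a run}

Fix a run together with configurations realizing it, and number its steps $t=1,\dots,m$. The steps of level $j$ are those in one residue class modulo $2^{j+1}$. Here and below, residue classes are understood to be intersected with $\{1,\dots,m\}$.

\begin{lemma}\label{lem:stabilize}
There are at most $4\mu^j$ steps of level $j$ at which the stored digit used in operation (3) differs from $d_j$.
\end{lemma}

\begin{proof}
We claim that, among the times $t>2^{j+2}$, the resets of cell $j$ form one residue class modulo $2b^j$. This holds for $j=0$, since cell $0$ is reset at every second step. Suppose it holds for $j$. Then among the times $t>2^{j+2}$, those at which the flag of cell $j+1$ is raised form one residue class modulo $2b^{j+1}$. That flag is down after every step of level $j+1$. So a step of level $j+1$ at a time $t>2^{j+3}$ is a reset exactly when the interval $(t-2^{j+2},t)$ meets this residue class. As $2^{j+2}$ divides $2b^{j+1}$, these times $t$ again form one residue class modulo $2b^{j+1}$. The claim follows by induction.

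After time $2^{j+2}$, therefore, the program in cell $j$ makes exactly $2b^j/2^{j+1}=\mu^j$ moves from one reset to the next. By Lemma \ref{lem:program}, the stored digit equals $d_j$ from the second such reset onwards. There are at most $2+2\mu^j\leq4\mu^j$ earlier steps of level $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:machine}]
Put $\xi=\sum_jb^{-j}x_j$, so that $|\xi|\leq8b$ in every configuration. Carrying does not change $\xi$. Hence at a step of level $j$, the output plus the change in $\xi$ equals $b^{-j}$ times the stored digit used. The number of steps of level $j$ is within $1$ of $2^{-j-1}m$, for every $j\geq0$. By \eqref{eq:digits} and Lemma \ref{lem:stabilize},
\[
\Big|\sum_{t=1}^mo(\rho_t)-\gamma m\Big|
\leq16b+\sum_{j\geq0}(2b+1)b^{-j}+\sum_{j\geq0}4\mu^j\cdot2(2b+1)b^{-j}\leq70b ,
\]
where we used $\mu/b=1/2$. So \eqref{eq:discrepancy} holds with $C=70b$.

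To obtain a run of length $m$, start from a row of $m+2$ cells with all bits, stored digits and accumulators equal to zero, and with every program in its initial state. The required cells exist and the programs always have a move, so only the range of the accumulators needs checking. Just before a step of level $j$ we have $0\leq x_j<b$. For $j=0$ this follows from (4). For $j>0$ it holds initially, and between any two steps of level $j$ there is one of level $j-1$, which replaces $x_j$ by a remainder. After the step, $|x_j|\leq(b-1)+(2b+1)+4\leq4b$, as $b\geq4$.
\end{proof}

\section{Computation of the Serre dimensions}\label{sec:computation}

\subsection{A quiver with three vertices}

Let $\Gamma$ be the path algebra of $1\to3\leftarrow2$, and put $P=e_1\Gamma$. Let $W_0$ and $W_1$ be the simple modules at the vertices $3$ and $2$ respectively; note that $W_0$ is projective. For $g\in\{0,1\}$ define the $\Gamma$-bimodule
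\[
F_g=\Gamma e_1\otimes_kW_g,\qquad\text{so that}\qquad F_g^!=\RHom_\Gamma(W_g,\Gamma)\otimes_kP .
\]
For $M\in D^b(\Gamma)$ we have
\begin{equation}\label{eq:F}
MF_g=\RHom(P,M)\otimes_kW_g,\qquad MF_g^!=\RHom(W_g,M)\otimes_kP .
\end{equation}
Since $W_ge_1=0$, both the ordinary and the derived tensor product of $F_g$ with $F_{g'}$ vanish.

\begin{lemma}\label{lem:Gamma}
\leavevmode
\begin{enumerate}
\item The product $F_{g_1}^!\cdots F_{g_m}^!$ is nonzero and concentrated in degree $g_1+\dots+g_m$.
\item Assign the numbers $g$, $1$ and $-g$ to $F_g^!$, $\Gamma^!$ and $F_g$ respectively. If $X$ is any product of these bimodules and $n$ is the sum of the numbers of its factors, then $\sup X\leq n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a module $M$, the complex $\RHom(W_1,M)$ is $Me_2\to Me_3$ in degrees $0$ and $1$, while $\RHom(W_0,M)=Me_3$. So $F_g^!$ is concentrated in degree $g$, and $\RHom(W_g,P)=k[-g]$. With \eqref{eq:F} this proves (1).

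The same formulas show that $G=W_1[-1]\oplus W_0\oplus P$ is a tilting complex. Its endomorphism algebra $H$ is the path algebra of the linear quiver formed by the maps $W_1[-1]\to W_0\to P$, whose composite is nonzero. Put $\delta(M)=\sup\RHom(G,M)$. Then $\delta(\Gamma)=\delta(P)=0$ and $\delta(W_g)=-g$, so \eqref{eq:F} gives
\[
\delta(MF_g^!)\leq\delta(M)+g,\qquad\delta(MF_g)\leq\delta(M)-g .
\]
The equivalence $\RHom(G,-)$ commutes with Serre functors, and $\sup H^!\leq1$ because $H$ is a path algebra. Hence $\delta(M\Gamma^!)\leq\delta(M)+1$. It follows that $\delta(X)\leq n$, where $X$ is viewed as a complex of right modules. Thus $X$ is a finite iterated extension of summands of the objects $G[-i]$ with $i\leq n$. Since $\sup G=1$, this proves (2).
\end{proof}

\subsection{The algebra}

Suppose that $\alpha=2+\beta$, where $0<\beta<1$ is $c$-feasible. Let $C$ be the constant of Theorem \ref{thm:machine}, and choose an integer $q$ with
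\begin{equation}\label{eq:q}
q\beta\geq2C,\qquad q(1-\beta)\geq C .
\end{equation}
The number $\gamma=q\beta$ is $c$-feasible. Take the machine which Theorem \ref{thm:machine} provides for it, and the bimodules $N_\rho$ of Proposition \ref{prop:linearize}. Applying \eqref{eq:discrepancy} to a single rule and using \eqref{eq:q}, we find
\begin{equation}\label{eq:outputs}
C\leq o(\rho)\leq q .
\end{equation}

Index the factors of $k^q$ by the \emph{states} $0,\dots,q-1$, and let $k_{s,s'}$ be the one dimensional $k^q$-bimodule with state $s$ on the left and $s'$ on the right. Then $k_{s',s}^!=k_{s,s'}$. For a rule $\rho$ and a state $s$, define an integer $g$ and a state $s'$ by
\begin{equation}\label{eq:carry}
s+o(\rho)=qg+s' .
\end{equation}
By \eqref{eq:outputs} we have $g\in\{0,1\}$. Now put
\[
B=K\otimes\Gamma\otimes k^q,\qquad N=\bigoplus_{\rho,s}N_\rho\boxtimes F_g\boxtimes k_{s',s},\qquad\Lambda=B\oplus N .
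\]
Condition \eqref{eq:nil} holds because it holds in the factor $\Gamma$. The extension $\Lambda$ is an ordinary finite dimensional algebra with $6q$ vertices. It is directed: order the vertices first by the vertex of $\Gamma$ and then by the vertex of $K$, and observe that $N$ leads from vertex $1$ of $\Gamma$ to vertices $2$ and $3$.

\subsection{The upper Serre dimension}

\begin{proposition}\label{prop:estimate}
For all $m\geq1$ we have $\alpha m-2\leq\sup\,(\Lambda^!)^m\leq\alpha m+3$.
\end{proposition}

\begin{proof}
We use Proposition \ref{prop:words}. After expanding the direct sums, the forward, neutral and backward letters are respectively
\[
(N_\rho^!\boxtimes F_g^!\boxtimes k_{s,s'})[-1],\qquad K^!\boxtimes\Gamma^!\boxtimes k_{s,s},\qquad N_\rho\boxtimes F_g\boxtimes k_{s',s}.
\]
Up to a shift, a word in these letters is the external product of a word over $K$, a word over $\Gamma$ and a word over $k^q$. The last of these vanishes unless the right state of each letter is the left state of the next.

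For the lower bound, take a run $\rho_1,\dots,\rho_m$. Starting from the state $0$, equation \eqref{eq:carry} determines matching states and integers $g_1,\dots,g_m$. The resulting word is a direct summand of $(N^![-1])^m$. By Proposition \ref{prop:linearize} and Lemma \ref{lem:Gamma}(1), its supremum is
\[
2m+\sum_tg_t\ \geq\ 2m+\frac1q\sum_to(\rho_t)-1\ \geq\ \alpha m-\frac Cq-1\ \geq\ \alpha m-2 .
\]

For the upper bound, let $w$ be any nonzero word of duration $m$. Call a maximal string of consecutive forward letters a \emph{segment}. From each segment, repeatedly cut off the shortest initial part whose rules do not form a run, and call these parts \emph{bad}. What remains of the segment is a run, possibly empty. Let $r$ be the total number of bad parts.

Since $\sup K^!=1$ and $\sup N_\rho=0$, Proposition \ref{prop:linearize} and \eqref{eq:top} show that the word over $K$ has supremum at most $m-r$. Each forward letter contributes a further $1$ through its shift, and each neutral letter contributes $1$ in Lemma \ref{lem:Gamma}(2). Therefore
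\[
\sup w\leq2m+1-r+\sum_{\text{forward}}g-\sum_{\text{backward}}g .
\]
Substitute $g=(o(\rho)+s-s')/q$. The states telescope, since each letter contributes its left state minus its right state. We obtain
\begin{equation}\label{eq:bound}
\sup w\leq2m+2+T,\qquad T=\frac1q\sum_{\text{forward}}o(\rho)-\frac1q\sum_{\text{backward}}o(\rho)-r .
\end{equation}
We estimate the contributions to $T$, using $2C/q\leq\beta<1$.
\begin{itemize}
\item A bad part of length $n$ is a run followed by a single rule. By \eqref{eq:discrepancy} it contributes at most $\beta n+2C/q-1\leq\beta n$. So a segment of length $n$ contributes at most $\beta n+C/q$.
\item A neutral letter contributes $0\leq\beta-C/q$.
\item A backward letter contributes at most $-C/q$, by \eqref{eq:outputs}.
\end{itemize}
The number of segments exceeds the number of neutral and backward letters by at most one. Adding up gives $T\leq\beta m+C/q$, and so $\sup w\leq\alpha m+3$ by \eqref{eq:bound}.
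\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $2<\alpha<3$, the assertions about the Serre dimension follow from Proposition \ref{prop:estimate}, since $-\inf\,(\Lambda^*)^m=\sup\,(\Lambda^!)^{m-1}$. The global dimension of a directed algebra equals the projective dimension of its diagonal bimodule \cite{Hap}, which is $\sup\Lambda^!$. Every word of duration $1$ has supremum at most $3$, while $\sup\Lambda^!\geq\alpha>2$ by \eqref{eq:top}. So the global dimension is $3$.

For any other non-integer $\alpha>2$, apply this case to $\alpha-\lfloor\alpha\rfloor+2$ and tensor with $\lfloor\alpha\rfloor-2$ copies of $K$. For an integer $\alpha$, take $K^{\otimes\alpha}$.
\end{proof}

\subsection{The lower Serre dimension}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since we may tensor with copies of $K$, it is enough to realize $1-\alpha$ for each feasible $\alpha\geq2$. Let $A$ be the algebra given by Theorem \ref{thm:main} for $\alpha$, and put $S=A^*$. The linear dual of $S^n$ is $S^{1-n}$, for all $n\in\ZZ$. Hence $\inf S^n\geq0$ for $n\leq0$, while $\inf S^n=-\alpha n+O(1)$ for $n\geq0$. Serre duality over $A^e$ gives $X^!\simeq S^{-1}X^*S^{-1}$ for every perfect bimodule $X$, so that $(S^{-2})^!\simeq S$.

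Represent $S^{-2}$ by a bounded complex of finite dimensional bimodules, and apply Proposition \ref{prop:words} to
\[
B=A\otimes\Gamma,\qquad N=S^{-2}\boxtimes F_0,\qquad\Lambda=B\oplus N .
\]
A word of duration $m$ with $f$ forward and $v$ backward letters is $S^{\,f-(m-f)-2v}[-f]\boxtimes X$, where $X$ is a product of copies of $F_0^!$, $\Gamma^!$ and $F_0$. Tensoring with $F_0$ or $F_0^!$ is exact, and tensoring with $\Gamma^!$ is the functor $\RHom_\Gamma(\Gamma^*,-)$. So $\inf X\geq0$, and the infimum of the word is at least
\[
(1-\alpha)f-O(1)\ \geq\ (1-\alpha)m-O(1).
\]
On the other hand $\inf\,(N^![-1])^m=(1-\alpha)m+O(1)$, by Lemma \ref{lem:Gamma}(1). Therefore $\LSdim\Lambda=1-\alpha$.

Finally, order the vertices of $B$ first by the vertex of $\Gamma$ and then by the vertex of $A$. The dg algebra $\Lambda$ is triangular for this order, with diagonal entries $k$. So the summands of $\Lambda$ cut out by the vertex idempotents form a full exceptional collection.
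\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Given a Turing machine $\mathcal M$, put $\beta=\tfrac12+2^{-t-3}\sqrt2$ if $\mathcal M$ halts on the empty input after exactly $t$ steps, and $\beta=\tfrac12$ if it never halts. To compute $\beta$ to $n$ places it suffices to simulate $\mathcal M$ for $n$ steps and to approximate $\sqrt2$. From $\mathcal M$ we can thus write down a program for $\beta$ together with an explicit polynomial bound on its running time.

Take $c=\tfrac12$. Since $\tfrac12\leq\beta\leq\tfrac34$, the choice $q=4C$ satisfies \eqref{eq:q} for every $\mathcal M$. The time bound tells us how many steps to simulate per move in Lemma \ref{lem:program}, so the rules of the tree machine can be listed. The bimodules $N_\rho$, and a presentation of $\Lambda$ by a quiver with relations, are then found by finite linear algebra over $k$. The algebra $\Lambda$ has global dimension $3$, and $\USdim\Lambda=2+\beta$. This equals $5/2$ if $\mathcal M$ does not halt, and is irrational if it does. An algorithm for either question would therefore solve the halting problem.
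\end{proof}

\end{document}
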